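\documentclass[12pt,letterpaper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand*{\R}{{\mathbb R}}
\newcommand*{\Hc}{{\mathcal H}}
\newcommand*{\Ac}{{\mathcal A}}
\newcommand*{\BV}{\mathrm{BV}}
\newcommand*{\loc}{{\mathrm{loc}}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Om}{\Omega}
\newcommand*{\dOm}{\partial\Omega}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\exc}{exc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{quest}{Question}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\begin{document}
\title{A necessary and sufficient curvature condition for the least gradient problem in metric measure spaces, and sharp results for rough boundary data}
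\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Om$ be a bounded domain in a complete metric space with a doubling measure and a $1$-Poincar\'e inequality. We give a curvature condition on $\dOm$ that holds if and only if the Dirichlet problem for least gradients is solvable for all Lipschitz data. Under this condition, an almost everywhere continuous datum has a solution as soon as it is the trace of some BV function. The boundary need not be regular or have finite measure. For a wide class of domains with boundary of positive mean curvature we also prove that Baire generic $L^1$ data have solutions. On $C^2$ domains in $\R^n$ of positive mean curvature, all data in $W^{s,p}(\dOm)$ have solutions exactly when $sp\ge 2/3$ for $n=2$, and exactly when $sp\ge1$ for $n\ge3$.
\end{abstract}

\section{Introduction}

Sternberg, Williams and Ziemer~\cite{SWZ} found that solvability of the least gradient problem
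\[
 \min\{\|Du\|(\Om) : u\in\BV(\Om),\ Tu=f\text{ on }\dOm\}
\]
depends on the curvature of $\dOm$. On a bounded Lipschitz domain in $\R^n$, they solved it for all continuous $f$ when $\dOm$ has non-negative mean curvature in a weak sense and is nowhere locally area-minimizing, and they showed that these conditions are needed. Jerrard, Moradifam and Nachman~\cite{JMN} treated anisotropic energies under a related barrier condition.

Discontinuous data are less well understood. Spradlin and Tamasan~\cite{ST} found a bounded datum on the circle with no solution, and Dos Santos~\cite{DS} did the same for every planar $C^2$ domain. G\'orny~\cite{Go} proved existence for almost everywhere continuous data on strictly convex domains. On $C^2$ domains of positive mean curvature, Meyer~\cite{Me} recently obtained existence, for a large class of integrands, when $f\in\BV(\dOm)$ or $f\in W^{s,p}(\dOm)$ with $sp\ge2$. He left open whether these spaces are optimal, noting that the construction of~\cite{ST} seems limited to $W^{s,1}$ with $s<2/3$.

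In metric measure spaces, a notion of positive mean curvature was introduced by Lahti, Mal\'y, Shanmugalingam and Speight~\cite{LMSS}. Their main theorem gives a solution when $\dOm$ has positive mean curvature, its codimension~$1$ Hausdorff measure $\Hc(\dOm)$ is finite, and $f\in\BV_\loc(X)\cap C(X)$. To reach all $f\in C(\dOm)$ they assume in addition that $\Hc$ is doubling and lower Ahlfors regular on $\dOm$. Under all of these hypotheses, Kline~\cite{K} extended the theorem to almost everywhere continuous $f\in L^1(\dOm)$. To our knowledge this is the strongest existence theorem so far in the metric setting.

Our main result, Theorem~\ref{thm:main}, replaces these sufficient conditions by a characterization. We call $z\in\dOm$ a \emph{cap point} if it can be cut off by inward minimizing subsets of $\Om$ that meet the boundary only in arbitrarily small neighborhoods of $z$ (Definition~\ref{def:cappoint}). We prove that the following are equivalent: $\Hc$-almost every boundary point is a cap point; every Lipschitz datum has a solution; every almost everywhere continuous datum that is the trace of a BV function has a solution. Nothing is assumed about the size or regularity of $\dOm$. Positive mean curvature in the sense of~\cite{LMSS}, even at almost every point only, implies our condition, and the converse fails. When $\Hc(\dOm)<\infty$ we show that every $L^1$ function is a trace, so Kline's existence theorem holds without the doubling and Ahlfors regularity assumptions on $\dOm$.

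We then consider data that may be discontinuous everywhere. Suppose that $\dOm$ has positive mean curvature and finite measure, and that $\Om$ has positive upper density at almost every boundary point. Theorem~\ref{thm:generic} shows that the data with a solution form a residual subset of $L^1(\dOm)$. It was known from~\cite{K} that solvable data on the circle do not form a linear space; it now follows that every integrable function is a sum of two of them. Theorem~\ref{thm:sobolev} settles the question of the optimal Sobolev range for least gradients. On every bounded $C^2$ domain in $\R^n$ of positive mean curvature, the range is $sp\ge2/3$ if $n=2$ and $sp\ge1$ if $n\ge3$. For an individual datum, Proposition~\ref{pro:barrier} characterizes solvability by barriers, but we do not obtain an explicit description of all solvable data.

The solutions in~\cite{SWZ,LMSS} are assembled from their superlevel sets. We instead correct a minimizing sequence by countably many barriers, applied in an order that settles conflicts between them. This requires neither a comparison principle nor values of $f$ outside $\overline\Om$. Boundaries of infinite measure are handled by Lahti's metric version~\cite{L1} of Federer's characterization of sets of finite perimeter. The use of union and intersection to compare minimizing sets follows~\cite{SWZ,JMN,LMSS}. The counterexamples below the Sobolev threshold are characteristic functions of compact sets of positive measure, as in~\cite{ST,DS}, but we analyze them with a vector field, which works in every dimension.

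\section{Notation and background in the metric setting}

Throughout, $(X,d,\mu)$ is a complete metric space with a doubling Borel regular measure that supports a $1$-Poincar\'e inequality, and $\Om\subset X$ is a nonempty bounded domain with $\mu(X\setminus\Om)>0$. These are the standing assumptions of~\cite{LMSS}. Balls are open, closed bounded sets are compact, and $c,C$ are positive constants that may change from line to line. Subsets of $\Om$ are tacitly $\mu$-measurable. On $\dOm$, ``a.e.''\ refers to the measure
\[
 \Hc(A)=\lim_{\delta\to0}\ \inf\Bigl\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i} : A\subset\bigcup_iB(x_i,r_i),\ r_i\le\delta\Bigr\}.
\]

For $U$ open, $\|Du\|(U)$ is the infimum of $\liminf_i\int_Ug_i\,d\mu$ over all sequences $u_i\to u$ in $L^1_\loc(U)$ and upper gradients $g_i$ of $u_i$. When finite, it extends to a Radon measure on $U$. The space $\BV(U)$ consists of those $u\in L^1(U)$ with $\|Du\|(U)<\infty$. We write $P(E,\cdot)=\|D\chi_E\|$ and abbreviate
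\[
 P(E):=P(E,\Om).
\]

We use the following standard facts, see~\cite{Mi,HKLS,HKST}. The total variation is subadditive in $u$, and on open sets it is lower semicontinuous under $L^1_\loc$-convergence. Bounded sequences in $\BV(X)$ have subsequences converging in $L^1_\loc(X)$. For $U$ open we have the coarea formula $\|Du\|(U)=\int_\R P(\{u>t\},U)\,dt$, and
\begin{equation}\label{eq:submod}
 P(E\cap F,U)+P(E\cup F,U)\le P(E,U)+P(F,U).
\end{equation}
By the coarea formula, a truncation $\bar v=\min\{t,\max\{v,s\}\}$ with $s<t$ satisfies
\begin{equation}\label{eq:trunc}
 \|Dv\|(\Om)=\|D\bar v\|(\Om)+\|D(v-\bar v)\|(\Om).
\end{equation}
If $E\subset\Om$, $P(E)<\infty$, and $\eta:X\to[0,1]$ is Lipschitz with pointwise Lipschitz constant $\Lip\eta$, then
\begin{equation}\label{eq:leibniz}
 \|D(\eta\chi_E)\|(\Om)\le\int_\Om\eta\,dP(E,\cdot)+\int_E\Lip\eta\,d\mu.
\end{equation}
For $B=B(x,\rho)$ we set $\eta_B=\min\{1,(3-2d(\cdot,x)/\rho)_+\}$. Thus $\chi_B\le\eta_B\le\chi_{2B}$ and $\Lip\eta_B\le 2\rho^{-1}\chi_{2B}$. There are $Q>1$ and $\lambda\ge1$ such that for each ball $B$ of radius $r$ we have the Poincar\'e inequality $\int_B|u-u_B|\,d\mu\le Cr\|Du\|(\lambda B)$ and the relative isoperimetric inequality
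\begin{equation}\label{eq:isop}
 \Bigl(\frac{\min\{\mu(B\cap E),\mu(B\setminus E)\}}{\mu(B)}\Bigr)^{1-1/Q}\le Cr\,\frac{P(E,\lambda B)}{\mu(B)}.
\end{equation}

Let $\partial^*E$ be the set of points where both $E$ and $X\setminus E$ have positive upper density. Parts (a) and (b) below are from~\cite[Theorems 5.3, 5.4]{A} and~\cite[Theorem 4.6]{AMP}, and (c) is~\cite[Theorem 1.1]{L1}.

\begin{thm}\label{thm:structure}
Let $U\subset X$ be open and let $E\subset X$ be measurable.
\begin{itemize}
\item[(a)] If $P(E,U)<\infty$, then $C^{-1}\Hc(A\cap\partial^*E)\le P(E,A)\le C\Hc(A\cap\partial^*E)$ for all Borel sets $A\subset U$.
\item[(b)] There is $\gamma>0$, depending only on $X$, such that if $P(E,X)<\infty$, then at $\Hc$-a.e.\ point $E$ has either density $0$ or lower density at least $\gamma$.
\item[(c)] If $\Hc(U\cap\partial^*E)<\infty$, then $P(E,U)<\infty$.
\end{itemize}
\end{thm}

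A function $u$ on $\Om$ has \emph{trace} $Tu(z)\in\R$ at $z\in\dOm$ if $\fint_{B(z,r)\cap\Om}|u-Tu(z)|\,d\mu\to0$ as $r\to0$. It has \emph{approximate trace} $a$ at $z$ if $T\chi_{\{|u-a|>\eps\}}(z)=0$ for all $\eps>0$. A trace is an approximate trace, and the converse holds if $u$ is essentially bounded near $z$. A set $G\subset\Om$ has \emph{zero trace} if $T\chi_G=0$ a.e.\ on $\dOm$.

\begin{defn}
A function $f:\dOm\to\R$ is \emph{admissible} if some $v\in\BV(\Om)$ has $Tv=f$ a.e. A minimizer of $\|Dv\|(\Om)$ among all such $v$ is a \emph{solution} with boundary data $f$, and $f$ is \emph{solvable} if a solution exists. A function $u\in\BV(\Om)$ is of \emph{least gradient} if $\|Du\|(\Om)\le\|D(u+w)\|(\Om)$ for all $w\in\BV(\Om)$ with compact support in $\Om$.
\end{defn}

Every solution is of least gradient. To state the curvature condition of~\cite{LMSS}, let $B$ be a ball with $P(B,X)<\infty$; for each center this holds for almost every radius. A minimizer of $P(F,X)$ among sets with $F\setminus\Om=B\setminus\Om$ is a \emph{weak solution set} for $B$. By~\cite[Section 3]{LMSS} there is a weak solution set $F_B$ that is contained in every other one up to a $\mu$-null set.

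\begin{defn}[\cite{LMSS}]\label{def:pmc}
The boundary has \emph{positive mean curvature at} $z\in\dOm$ if for all sufficiently small $r$ with $P(B(z,r),X)<\infty$, the set $F_{B(z,r)}$ contains $\mu$-almost all of a neighborhood of $z$.
\end{defn}

The main theorem of~\cite{LMSS} assumes this at every $z\in\dOm$, uniformly in $z$.

\section{Preliminary results related to caps}

Let $\Ac(f)$ be the class of $v\in\BV(\Om)$ with approximate trace $f(z)$ at a.e.\ $z\in\dOm$. We start with zero boundary values.

\begin{lem}\label{lem:zero}
If $w\in\Ac(0)$ is extended by zero, then $w\in\BV(X)$, $\|Dw\|(X\setminus\Om)=0$, and $\|w\|_{L^1}\le C\|Dw\|(\Om)$. Moreover, $\fint_{B(z,r)}|w|\,d\mu\to0$ as $r\to0$ for a.e.\ $z\in\dOm$.
\end{lem}

\begin{proof}
If $G\subset\Om$ has zero trace and $P(G)<\infty$, then $\Hc(\partial^*G\setminus\Om)=0$ and $\Hc(\partial^*G\cap\Om)<\infty$. Theorem~\ref{thm:structure}(c),(a) give $P(G,X)=P(G)$. Apply this to $\{w>t\}$ and $\{w\le-t\}$ for a.e.\ $t>0$. The coarea formula yields $\|Dw\|(X)=\|Dw\|(\Om)$. For a ball $B\supset\Om$ with $\mu(B\setminus\Om)>0$ we have $|w_B|\mu(B\setminus\Om)\le\int_B|w-w_B|\,d\mu$, so the Poincar\'e inequality gives the $L^1$ bound.

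For $\eps>0$ let $A_\eps$ be the set of $z\in\dOm$ with $\limsup_{r\to0}r\|Dw\|(B(z,r))/\mu(B(z,r))>\eps$. By the $5r$-covering lemma, $\Hc(A_\eps)\le C\eps^{-1}\|Dw\|(V)$ for each open $V\supset\dOm$. Hence $\Hc(A_\eps)=0$, and $\fint_{B(z,r)}|w-w_{B(z,r)}|\,d\mu\to0$ for a.e.\ $z\in\dOm$. Where the approximate trace is $0$, this forces $w_{B(z,r)}\to0$.
\end{proof}

Approximation results of the following kind are due to Lahti~\cite{L2}. We prove the version that we need.

\begin{lem}\label{lem:approx}
If $G\subset\Om$ has zero trace and $P(G)<\infty$, then there are sets $G_k\subset G$ with $G_k\Subset\Om$ such that $\mu(G\setminus G_k)+P(G\setminus G_k)\to0$.
\end{lem}

\begin{proof}
Fix $\delta>0$ and let $V$ be the open $100\lambda\delta$-neighborhood of $\dOm$. By Lemma~\ref{lem:zero}, $\eps_\delta:=P(G,V)+\delta\to0$ as $\delta\to0$. Put $h(z,r)=\mu(G\cap B(z,r))/\mu(B(z,r))$ and $Z=\{z\in\dOm:h(z,2\delta)>1/2\}$.

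For a.e.\ $z\in Z$ there is $r_z\le\delta$ with $h(z,r_z)\le1/2<h(z,2r_z)$. Doubling and~\eqref{eq:isop} then give $\mu(B(z,2r_z))/r_z\le CP(G,B(z,2\lambda r_z))$. Apply the $5r$-covering lemma to the balls $B(z,2\lambda r_z)$, and cover the exceptional null set by balls of radii at most $\delta$ that meet it. We obtain a cover of $Z$ by balls $B_i$ of radii $\rho_i$ with $\sum_i\mu(2B_i)/\rho_i\le C\eps_\delta$.

Cover $\dOm\setminus Z$ by balls $B(z_j,\delta)$ with $\delta$-separated centers $z_j\in\dOm\setminus Z$. By~\eqref{eq:isop} and bounded overlap, $\sum_j\mu(G\cap B(z_j,2\delta))/\delta\le C\eps_\delta$.

Finitely many balls from the two families cover $\dOm$. Let $\eta$ be the maximum of their functions $\eta_B$. Then $\eta=1$ near $\dOm$, $\eta=0$ outside $V$, and $\|D(\eta\chi_G)\|(\Om)\le C\eps_\delta$ by~\eqref{eq:leibniz}. By the coarea formula, $P(G\cap\{\eta>s\})\le C\eps_\delta$ for some $s\in(0,1)$. Since also $\mu(\Om\cap V)\to0$, the sets $G\cap\{\eta\le s\}$ for $\delta=1/k$ are as required.
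\end{proof}

\begin{defn}
Let $E\subset\Om$ with $P(E)<\infty$. We call $E$ a \emph{cap} if $P(E)\le P(E\setminus D)$ for every $D\Subset\Om$. Whether or not $E$ is a cap, for $\tau>0$ we set
\[
 \kappa_E(\tau)=\inf\{P(E\setminus D)-P(E): D\subset E,\ D\Subset\Om,\ \mu(D)>\tau\},\qquad \inf\emptyset=\infty.
\]
\end{defn}

\begin{remark}\label{rem:test}
In both definitions one may replace ``$D\Subset\Om$'' by ``$D$ has zero trace''. Indeed, we may assume $D\subset E$ and $P(E\setminus D)<\infty$, so that $P(D)<\infty$. The sets $D_k$ from Lemma~\ref{lem:approx} then satisfy $\mu(D_k)\to\mu(D)$ and $P(E\setminus D_k)\le P(E\setminus D)+P(D\setminus D_k)$.

In particular, suppose that $G\subset\Om$, $P(G)<\infty$, and $E\setminus G$ has zero trace. Taking $D=E\setminus G$ and using~\eqref{eq:submod}, we get
\begin{equation}\label{eq:absorb}
 P(G\cup E)\le
 \begin{cases}
 P(G)&\text{if $E$ is a cap},\\
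 P(G)-\kappa_E(\tau)&\text{if }\mu(E\setminus G)>\tau.
 \end{cases}
\end{equation}
\end{remark}

The next two lemmas are versions of the minimality of level sets~\cite{BGG,HKLS} and of De Giorgi's density estimate, for which see~\cite{KKLS} in the metric setting. It matters here that the ball in the second lemma may cross $\dOm$.

\begin{lem}\label{lem:level}
If $u$ is of least gradient and $E=\{u>t\}$ has $P(E)<\infty$, then $E$ is a cap. The same holds for $\{u<t\}$.
\end{lem}

\begin{proof}
Let $D\subset E$ with $D\Subset\Om$ and $P(E\setminus D)<\infty$, and put $E_s=\{u>s\}$. By~\eqref{eq:trunc} and subadditivity, $u_h=\min\{h,(u-t)_+\}$ is of least gradient for $h>0$. Comparison with $u_h\chi_{\Om\setminus D}$ gives $\int_t^{t+h}P(E_s)\,ds\le\int_t^{t+h}P(E_s\setminus D)\,ds$. Now~\eqref{eq:submod}, applied to $E_s$ and $E\setminus D$, yields
\[
 \frac1h\int_t^{t+h}P(E_s\cup(E\setminus D))\,ds\le P(E\setminus D).
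\]
As $s\downarrow t$, the sets $E_s\cup(E\setminus D)$ increase to $E$. Lower semicontinuity gives $P(E)\le P(E\setminus D)$. For the last claim consider $-u$.
\end{proof}

\begin{lem}\label{lem:density}
There is $c_0>0$ with the following property. Let $E$ be a cap and let $B=B(x,r)$ be a ball with $T\chi_E=0$ a.e.\ on $B\cap\dOm$. If $\mu(E\cap B)<c_0\mu(B)$, then $\mu(E\cap B(x,r/2))=0$.
\end{lem}

\begin{proof}
Put $B_s=B(x,s)$ and $v(s)=\mu(E\cap B_s)$. Let $s<r$ be a point of differentiability of $v$. From~\eqref{eq:leibniz} with piecewise linear functions of $d(\cdot,x)$, and lower semicontinuity, we obtain
\[
 P(E\setminus B_s)\le P(E,\Om\setminus B_s)+v'(s),\qquad P(E\cap B_s)\le P(E,\Om\cap B_s)+v'(s).
\]
The set $E\cap B_s$ has zero trace, so $P(E)\le P(E\setminus B_s)$ by Remark~\ref{rem:test}. Hence $P(E,\Om\cap B_s)\le v'(s)$, and Lemma~\ref{lem:zero} gives $P(E\cap B_s,X)\le2v'(s)$. If $c_0\le1/2$, then by~\eqref{eq:isop} the function $y=v/\mu(B)$ satisfies $y^{1-1/Q}\le Cry'$ a.e.\ in $(0,r)$. If $y(r/2)>0$, integration over $(r/2,r)$ gives $y(r)^{1/Q}\ge1/(2CQ)$. This is impossible for small $c_0$.
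\end{proof}

\begin{lem}\label{lem:split}
Let $E\subset\Om$ with $P(E)<\infty$, and let $B_i$ be countably many balls of radii $\rho_i\le1$ with $\sigma=\sum_i\mu(2B_i)/\rho_i<\infty$. Then there is an open set $W\supset\bigcup_iB_i$ such that $\mu(W)\le\sigma$ and, for all $\tau>0$,
\[
 P(E\cap W)+P(E\setminus W)\le P(E)+4\sigma,\qquad \kappa_{E\setminus W}(\tau)\ge\kappa_E(\tau)-4\sigma .
\]
\end{lem}

\begin{proof}
Let $\eta=\sup_i\eta_{B_i}$. By~\eqref{eq:leibniz} for finite maxima and lower semicontinuity,
\[
 \|D(\eta\chi_E)\|(\Om)+\|D((1-\eta)\chi_E)\|(\Om)\le P(E)+4\sigma.
\]
By the coarea formula the first inequality holds for $W=\{\eta>s\}\subset\bigcup_i2B_i$ with a suitable $s\in(0,1)$. The second follows from it, since $P(E\setminus D)\le P((E\setminus W)\setminus D)+P(E\cap W)$ for $D\subset E\setminus W$.
\end{proof}

\begin{lem}\label{lem:local}
Let $z\in\dOm$ with $\Hc(\{z\})=0$, and let $R>0$. There is $r>0$ such that every cap $E$ with $T\chi_E=0$ a.e.\ on $\dOm\setminus B(z,r)$ satisfies $\mu(E\setminus B(z,R))=0$.
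\end{lem}

\begin{proof}
There is a ball $B\ni z$ of radius $\rho\le1$ with $\sigma=\mu(2B)/\rho$ as small as we like. Choose $r<R/2$ with $B(z,r)\subset B$. Given $E$, take $W$ from Lemma~\ref{lem:split} for this single ball. As $E\setminus W$ has zero trace, $P(E)\le P(E\cap W)$, and so $P(E\setminus W)\le4\sigma$. By Lemma~\ref{lem:zero}, $\mu(E)\le C\sigma$. We may assume that $C\sigma<c_0\inf_{x\in\Om}\mu(B(x,R/2))$. Lemma~\ref{lem:density} then applies to $B(x,R/2)$ for every $x\in\Om\setminus B(z,R)$.
\end{proof}

Now let $f$ be admissible and put $I(f)=\inf\{\|Dv\|(\Om):v\in\Ac(f)\}$. If $(v_k)$ is a minimizing sequence, then $v_k-v_1$ is bounded in $\BV(X)$ by Lemma~\ref{lem:zero}. Thus a subsequence of $(v_k)$ converges in $L^1(\Om)$ and $\mu$-a.e.\ to a function $u$ with $\|Du\|(\Om)\le I(f)$. We call any such $u$ a \emph{generalized solution}. It is of least gradient if $u\in\Ac(f)$, and it is a solution if $Tu=f$ a.e.

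\begin{lem}\label{lem:upgrade}
Let $f$ be admissible and let $u\in\Ac(f)$ be of least gradient.
\begin{itemize}
\item[(a)] If $f$ is continuous at $z$ and $u$ has approximate trace $f(z)$ there, then the essential limit of $u$ at $z$ is $f(z)$.
\item[(b)] We have $Tu=f$ a.e., provided that at a.e.\ $z\in\dOm$
\begin{equation}\label{eq:either}
 f\text{ is bounded near }z\quad\text{or}\quad\liminf_{r\to0}\frac{\mu(B(z,r)\cap\Om)}{\mu(B(z,r))}>0.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $u$ has approximate trace $f(z)$ at $z$ and that $f\le M$ near $z$. For a.e.\ $t>M$, the set $\{u>t\}$ is a cap whose trace vanishes at $z$ and a.e.\ near $z$. By Lemma~\ref{lem:density}, $u\le t$ $\mu$-a.e.\ near $z$. Lower bounds are obtained in the same way. This proves (a), and also (b) at a.e.\ point near which $f$ is bounded. At the other points, apply the last claim of Lemma~\ref{lem:zero} to $u-v$, where $v\in\BV(\Om)$ has $Tv=f$ a.e.
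\end{proof}

\section{Domains on which the Dirichlet problem is solvable}

This section answers the following question.

\begin{quest}
\emph{For exactly which domains are all Lipschitz data solvable, and which continuous data are solvable on such a domain?}
\end{quest}

Definition~\ref{def:pmc} cannot be the answer, because it depends on the size of $\mu$ outside $\Om$; see Example~\ref{exa:weight}. We use the following condition instead.

\begin{defn}\label{def:cappoint}
A point $z\in\dOm$ is a \emph{cap point} if for every $r>0$ there are a cap $E$ and $\rho>0$ such that
\[
 \Om\cap B(z,\rho)\subset E\quad\text{and}\quad T\chi_E=0\ \text{ a.e.\ on }\dOm\setminus B(z,r).
\]
\end{defn}

If $\Hc(\{z\})=0$, then by Lemma~\ref{lem:local} this just means that there are caps of arbitrarily small diameter containing all points of $\Om$ near $z$.

\begin{lem}\label{lem:pmc}
Suppose that $\dOm$ has positive mean curvature at a.e.\ point. Then every point $z$ of positive mean curvature is a cap point, and the caps in Definition~\ref{def:cappoint} can be chosen with $\kappa_E(\tau)>0$ for all $\tau>0$.
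\end{lem}

\begin{proof}
Given $r$, take a small ball $B$ of finite perimeter with center $z$ and radius less than $r/2$. Let $F=F_B$ and $E=F\cap\Om$. After adding a null set, $E$ contains $\Om\cap B(z,\rho)$ for some $\rho>0$. For $D\Subset\Om$ we have
\[
 P(E\setminus D)-P(E)=P(F\setminus D,X)-P(F,X)\ge0,
\]
so $E$ is a cap. If $\kappa_E(\tau)=0$, then compactness and lower semicontinuity give a weak solution set $\widetilde F\subset F$ with $\mu(F\setminus\widetilde F)\ge\tau$. This contradicts the choice of $F_B$.

Let $z'\in\dOm\setminus B(z,r)$ be a point of positive mean curvature. Take a small ball $B'$ of finite perimeter centered at $z'$ and disjoint from $B$, and let $F'=F_{B'}$. By~\eqref{eq:submod} for $F$ and $X\setminus F'$,
\[
 P(F\setminus F',X)+P(F'\setminus F,X)\le P(F,X)+P(F',X).
\]
The sets on the left are competitors for $B$ and $B'$, so both are weak solution sets. Hence $\mu(F\cap F')=0$, and $T\chi_E(z')=0$.
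\end{proof}

A \emph{lower barrier} for $f$ is a pair $(E,t)$, where $t\in\R$ and $E$ is a cap with $T\chi_E=0$ a.e.\ on $\{f<t\}$. It acts on functions by
\[
 Lv=\max\{v,t\}\ \text{ on }E,\qquad Lv=v\ \text{ on }\Om\setminus E.
\]
\emph{Upper barriers} are defined in the same way with $\{f>t\}$ and $\min\{v,t\}$.

\begin{lem}\label{lem:lift}
If $L$ is the action of a barrier for $f$ and $v\in\Ac(f)$, then $Lv\in\Ac(f)$ and $\|D(Lv)\|(\Om)\le\|Dv\|(\Om)$.
\end{lem}

\begin{proof}
By symmetry, consider a lower barrier $(E,t)$. For $s\ge t$ we have $\{Lv>s\}=\{v>s\}$, and for $s<t$ we have $\{Lv>s\}=\{v>s\}\cup E$. In the latter case $E\setminus\{v>s\}$ has zero trace, since the trace of $E$ vanishes a.e.\ on $\{f<t\}$ and that of $\{v\le s\}$ vanishes a.e.\ on $\{f\ge t\}$. The inequality follows from~\eqref{eq:absorb} and the coarea formula. The approximate trace is preserved because at a.e.\ $z$ either $T\chi_E(z)=0$, or $f(z)\ge t$ and then $|Lv-f(z)|\le|v-f(z)|$.
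\end{proof}

\begin{prop}\label{pro:barrier}
Let $f$ be admissible and suppose that~\eqref{eq:either} holds a.e. Then $f$ is solvable if and only if there are countably many barriers $(E_i,t_i)$ for $f$ such that for a.e.\ $z\in\dOm$,
\begin{align*}
 f(z)&=\sup\{t_i:(E_i,t_i)\text{ is a lower barrier and }T\chi_{E_i}(z)=1\}\\
     &=\inf\{t_i:(E_i,t_i)\text{ is an upper barrier and }T\chi_{E_i}(z)=1\}.
\end{align*}
In that case some generalized solution is a solution.
\end{prop}

\begin{proof}
If $u$ is a solution, then by Lemma~\ref{lem:level} we can use the pairs $(\{u>t\},t)$ and $(\{u<t\},t)$ for $t$ in a suitable countable dense set.

Conversely, let $L_i$ be the action of $(E_i,t_i)$, where a pair that serves as both a lower and an upper barrier is listed twice. Let $(v_k)$ be a minimizing sequence in $\Ac(f)$. By Lemma~\ref{lem:lift}, so is
\[
 u_k=L_1L_2\cdots L_kv_k .
\]
Let $u$ be a generalized solution obtained from $(u_k)$. Fix a lower barrier $(E_i,t_i)$. Let $E_i'$ be what remains of $E_i$ after removing the sets $E_j$ of the upper barriers with $j<i$ and $t_j<t_i$. Only $L_{i-1},\dots,L_1$ act after $L_i$, so $u_k\ge t_i$ on $E_i'$ for all $k\ge i$. Hence $u\ge t_i$ $\mu$-a.e.\ on $E_i'$.

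At a.e.\ $z$ with $T\chi_{E_i}(z)=1$ we have $f(z)\ge t_i$, and therefore $T\chi_{E_j}(z)=0$ for each of the finitely many removed sets. Thus $T\chi_{\{u<t_i\}}(z)=0$ at a.e.\ such $z$. The symmetric statement holds for upper barriers. It follows that $u\in\Ac(f)$, and Lemma~\ref{lem:upgrade}(b) shows that $u$ is a solution.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{itemize}
\item[(a)] $\Hc$-almost every point of $\dOm$ is a cap point.
\item[(b)] Every Lipschitz function on $\dOm$ is solvable.
\item[(c)] Every admissible $f:\dOm\to\R$ that is continuous at $\Hc$-a.e.\ point is solvable.
\end{itemize}
If they hold, then the solution $u$ in \textup{(c)} can be chosen so that
\[
 \lim_{\Om\ni y\to z}u(y)=f(z)
\]
at every cap point $z$ where $f$ is continuous.
\end{thm}

\begin{proof}
Lipschitz functions extend to $X$, so they are admissible and (c) implies (b).

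Assume (b). Let $\{x_i\}$ be a countable dense subset of $\dOm$, and let $u_i$ be a solution for $f_i=d(\cdot,x_i)$. By Lemma~\ref{lem:upgrade}(a), at a.e.\ $z\in\dOm$ every $u_i$ has essential limit $f_i(z)$. Given such $z$ and $r>0$, choose $i$ with $d(x_i,z)<r/4$, and $t\in(r/4,r/2)$ such that $E=\{u_i<t\}$ has $P(E)<\infty$. By Lemma~\ref{lem:level}, $E$ is a cap. Up to a null set it contains all points of $\Om$ near $z$. Its trace vanishes a.e.\ outside $B(z,r)$, where $f_i>3r/4$. This proves (a).

Assume (a) and let $f$ be as in (c). The set $Z$ of cap points where $f$ is continuous contains almost all of $\dOm$, and~\eqref{eq:either} holds on $Z$. If $z\in Z$ and $t<f(z)$ is rational, then $f>t$ near $z$. So there is a lower barrier $(E,t)$ with $\Om\cap B(z,\rho)\subset E$ for some $\rho>0$. For each $t$, countably many of these balls cover $Z\cap\{f>t\}$, since $X$ is separable. Upper barriers are chosen likewise. Proposition~\ref{pro:barrier} gives a solution $u_0$ with $\|Du_0\|(\Om)=I(f)$, which proves (c).

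It remains to obtain the limit at every point of $Z$. Let $Z_0=\{z\in Z:\Hc(\{z\})=0\}$. At each $z\in Z\setminus Z_0$ we have $Tu_0(z)=f(z)$, so $u_0$ has essential limit $f(z)$ by Lemma~\ref{lem:upgrade}(a). Repeat the choice of barriers with $Z_0$ in place of $Z$. By Lemma~\ref{lem:local}, we can require of each new barrier $(E_i,t_i)$ that $E_i\subset B(z_i,R_i)$ for some $z_i\in Z_0$ and $R_i>0$, where on $\dOm\cap B(z_i,2R_i)$ we have $f>t_i$ for a lower barrier and $f<t_i$ for an upper one. Let $u$ be a generalized solution obtained from the minimizing sequence $L_1\cdots L_ku_0$. (If $Z_0=\emptyset$, take $u=u_0$.)

Fix $z\in Z$ and $\eps>0$, and choose $\delta>0$ with $f>f(z)-\eps$ on $\dOm\cap B(z,2\delta)$. Suppose that the set $E_j$ of an upper barrier meets $B(z,\delta)$. If $R_j\ge\delta$, then $z\in B(z_j,2R_j)$ and $t_j>f(z)$. Otherwise $z_j\in B(z,2\delta)$ and $t_j>f(z_j)>f(z)-\eps$. Hence every $L_j$ preserves the inequality $v(y)\ge f(z)-\eps$ at each $y\in\Om\cap B(z,\delta)$.

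If $z\notin Z_0$, this inequality holds $\mu$-a.e.\ near $z$ for $u_0$. If $z\in Z_0$, one fixed $L_i$ enforces it on a fixed neighborhood of $z$. In both cases $u\ge f(z)-\eps$ $\mu$-a.e.\ near $z$. By symmetry, $u$ has essential limit $f(z)$ at every $z\in Z$, and so it is a solution. For the representative $y\mapsto\limsup_{r\to0}\fint_{B(y,r)}u\,d\mu$, these essential limits are limits.
\end{proof}

In particular, all conclusions of the main theorem of~\cite{LMSS} hold without the hypothesis $\Hc(\dOm)<\infty$. Recall that a \emph{weak solution} for $f\in\BV_\loc(X)$ minimizes $\|Dv\|(\overline\Om)$ among $v\in\BV_\loc(X)$ with $v=f$ on $X\setminus\Om$.

\begin{cor}\label{cor:LMSS}
Suppose that $\dOm$ has positive mean curvature at a.e.\ point. Then the conditions of Theorem~\ref{thm:main} hold. Every $f\in\BV_\loc(X)\cap C(X)$ has a solution $u$ with limit $f(z)$ at each point $z$ of positive mean curvature, and $u$, extended by $f$, is a weak solution.
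\end{cor}

\begin{proof}
By Lemma~\ref{lem:pmc}, only the last claim needs proof. After multiplying by a cutoff we may assume $f\in\BV(X)$. There is a weak solution $w$ by~\cite[Lemma 3.1]{LMSS}. Let $z$ be a point of positive mean curvature and let $t<f(z)$. Take a small ball $B\subset\{f>t\}$ of finite perimeter centered at $z$, and put $F=F_B$ and $G_s=\{w>s\}$. For $s<t$ the set $F\cap G_s$ is a competitor for $B$. So for a.e.\ $s<t$,
\[
 P(G_s\cup F,X)\le P(G_s,X)+P(F,X)-P(F\cap G_s,X)\le P(G_s,X).
\]
Replacing $w$ by $\max\{w,t\}$ on $F$ does not change it outside $\Om$. By the coarea formula and the minimality of $w$, equality therefore holds for a.e.\ $s<t$. Then $F\cap G_s$ is a weak solution set, so $\mu(F\setminus G_s)=0$. Thus $w\ge t$ $\mu$-a.e.\ near $z$, and by symmetry $Tw(z)=f(z)$.

It follows that $\|Du\|(\Om)\le\|Dw\|(\Om)$, and $\|D(u-w)\|(\dOm)=0$ by Lemma~\ref{lem:zero}. Hence $\|Du\|(\overline\Om)\le\|Dw\|(\overline\Om)$.
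\end{proof}

\section{General integrable boundary data}

In this section we assume that $\Hc(\dOm)<\infty$, and we write $L^1(\dOm)=L^1(\dOm,\Hc)$.

\subsection{Extension to the domain}

The following result was proved in~\cite{MSS} under measure density and Ahlfors regularity assumptions. We use the same layering idea, which goes back to Gagliardo~\cite{Ga}, with layers so thin that those assumptions are not needed.

\begin{prop}\label{pro:ext}
Every $f\in L^1(\dOm)$ is admissible. Consequently, if a.e.\ point of $\dOm$ is a cap point, then every a.e.\ continuous $f\in L^1(\dOm)$ is solvable.
\end{prop}

\begin{proof}
Let $g$ be bounded and Lipschitz on $X$, and let $\eps>0$. We claim that there is a Lipschitz function $\eta:X\to[0,1]$, equal to $1$ near $\dOm$, with
\[
 \int_\Om\eta\,d\mu<\eps,\qquad\|D(\eta g)\|(\Om)\le C\|g\|_{L^1(\dOm)}+\eps.
\]
Partition $\dOm$ into Borel sets $A_1,\dots,A_N$ of diameter less than $\delta$. Cover each $A_l$ by balls $B_i$ that meet it, with radii $\rho_i<\delta$ and $\sum_i\mu(B_i)/\rho_i\le\Hc(A_l)+\delta/N$. Let $\eta$ be the maximum of the functions $\eta_{B_i}$ over a finite subcover of $\dOm$. As $\delta\to0$, we have $\int_\Om\eta\,d\mu\to0$ and $\int|g|\Lip\eta\,d\mu\le C\|g\|_{L^1(\dOm)}+o(1)$. The claim follows from the product rule.

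Lipschitz functions are dense in $L^1(\dOm)$, so we can write $f=\sum_jg_j$ a.e., with $g_j$ bounded and Lipschitz on $X$ and $\sum_j\|g_j\|_{L^1(\dOm)}<\infty$. Choose $r_j>0$ such that $g_j$ oscillates by at most $2^{-j}$ on balls of radius $r_j$. By compactness, $m_j=\inf_{z\in\dOm}\mu(B(z,r_j)\cap\Om)>0$. Take $\eta_j$ from the claim for $g_j$, with $\eps\le2^{-j}$ so small that $\int_\Om|\eta_jg_j|\,d\mu\le2^{-j}m_j$. Then $v=\sum_j\eta_jg_j\in\BV(\Om)$. Considering $r\le r_j$ and $r>r_j$ separately, we find that for all $z\in\dOm$ and $r>0$,
\[
 \fint_{B(z,r)\cap\Om}|\eta_jg_j-g_j(z)|\,d\mu\le2|g_j(z)|+2^{-j}.
\]
The left side tends to $0$ as $r\to0$, and the right side is summable in $j$ for a.e.\ $z$. Dominated convergence gives $Tv=f$ a.e. The second claim follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Generic data}

For rough data we use the following quantitative substitute for barriers.

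\begin{lem}\label{lem:quant}
Let $u$ be a generalized solution for $f$. Suppose that $E\subset\Om$, $P(E)<\infty$, and $T\chi_E=0$ a.e.\ on $\{f<t\}$. If $\kappa_E(\tau)>0$, then $\mu(E\cap\{u<t\})\le\tau$.
\end{lem}

\begin{proof}
Let $(v_k)$ be a minimizing sequence converging $\mu$-a.e.\ to $u$. If the claim fails, there is $s<t$ with $\mu(E\cap\{v_k<s\})>\tau$ for all large $k$. Put $\bar v_k=\min\{t,\max\{v_k,s\}\}$ and $w_k=(t-\bar v_k)\chi_E$. Then $w_k\in\Ac(0)$. For $s<\ell<t$, the set $E\setminus\{v_k>\ell\}$ has zero trace and measure greater than $\tau$. By~\eqref{eq:absorb},
\[
 \|D(\bar v_k+w_k)\|(\Om)=\int_s^tP(\{v_k>\ell\}\cup E)\,d\ell\le\|D\bar v_k\|(\Om)-(t-s)\kappa_E(\tau).
\]
With~\eqref{eq:trunc} this gives $I(f)\le\|D(v_k+w_k)\|(\Om)\le\|Dv_k\|(\Om)-(t-s)\kappa_E(\tau)$, which is false for large $k$.
\end{proof}

\begin{thm}\label{thm:generic}
Let $\Hc(\dOm)<\infty$. Suppose that at a.e.\ boundary point, $\dOm$ has positive mean curvature and $\Om$ has positive upper density. Then the solvable functions contain a dense $G_\delta$ subset of $L^1(\dOm)$. In particular, every function in $L^1(\dOm)$ is the sum of two solvable functions.
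\end{thm}

\begin{proof}
By Theorem~\ref{thm:structure}(a),(c), every $G\subset\Om$ with $P(G)<\infty$ has $P(G,X)<\infty$, so Theorem~\ref{thm:structure}(b) applies to it. Taking $G=\Om$ shows that~\eqref{eq:either} holds a.e.

Fix a Lipschitz function $g$ on $\dOm$ and an integer $k\ge1$, and put $\eps=2^{-k}$. By Lemma~\ref{lem:pmc}, separability, and the finiteness of $\Hc(\dOm)$, there are finitely many points $z_i\in\dOm$, radii $\rho_i<r_i<\eps$ and caps $E_i$ such that:
\begin{itemize}
\item the balls $B(z_i,\rho_i)$ cover $\dOm$ up to a set of measure less than $\eps$;
\item $|g-g(z_i)|<\eps$ on $\dOm\cap B(z_i,r_i)$;
\item $\Om\cap B(z_i,2\rho_i)\subset E_i$, $T\chi_{E_i}=0$ a.e.\ outside $B(z_i,r_i)$, and $\kappa_{E_i}>0$ on $(0,\infty)$.
\end{itemize}
Let $\tau=\frac\gamma4\min_i\inf_{z\in\dOm}\mu(B(z,\rho_i))>0$. With $C_D$ the doubling constant, choose $\omega\in(0,\eps)$ such that $C_D\omega<\tau$ and $4C_D\omega<\min_i\kappa_{E_i}(\tau)$. Let $U(g,k)$ be the open ball in $L^1(\dOm)$ with center $g$ and radius $\eps\omega$. By Baire's theorem,
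\[
 \mathcal R=\bigcap_k\bigcup_gU(g,k)
\]
is a dense $G_\delta$ set.

Let $f\in\mathcal R$. By Proposition~\ref{pro:ext} it has a generalized solution $u$. For each $k$, choose $g$ with $f\in U(g,k)$. The set $N=\{|f-g|>\eps\}$ has $\Hc(N)<\omega$, so it is covered by balls as in Lemma~\ref{lem:split} with $\sigma<C_D\omega$. That lemma gives open sets $W_i\supset N$ with $\mu(W_i)<\tau$ and $\kappa_{E_i\setminus W_i}(\tau)>0$. The trace of $E_i\setminus W_i$ vanishes a.e.\ on $\{f<g(z_i)-2\eps\}$. By Lemma~\ref{lem:quant}, $\mu(E_i\cap\{u<g(z_i)-2\eps\})\le2\tau$. Therefore each $z\in\dOm\cap B(z_i,\rho_i)\setminus N$ satisfies
\[
 \mu\bigl(B(z,\rho_i)\cap\{u<f(z)-4\eps\}\bigr)\le\tfrac\gamma2\,\mu(B(z,\rho_i)).
\]

The remaining boundary points have measure less than $2^{1-k}$. By the Borel--Cantelli lemma, for a.e.\ $z$ such an estimate holds for all large $k$. Thus for a.e.\ $z$ and all $t<f(z)$, the set $\{u<t\}$ has lower density less than $\gamma$ at $z$. Apply Theorem~\ref{thm:structure}(b) for a countable dense set of $t$ with $P(\{u<t\})<\infty$. We find that for a.e.\ $z$, the set $\{u<t\}$ has density $0$ at $z$ for all $t<f(z)$. The same argument applies to $\{u>t\}$ with $t>f(z)$. As $\Om$ has positive lower density a.e., we get $u\in\Ac(f)$, and $u$ is a solution by Lemma~\ref{lem:upgrade}(b).

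Finally, $\mathcal R\cap(h-\mathcal R)\ne\emptyset$ for every $h\in L^1(\dOm)$, again by Baire's theorem.
\end{proof}

\subsection{Fractional Sobolev data on Euclidean domains}

Here $\Om\subset\R^n$, $n\ge2$, is a bounded $C^2$ domain, $\mu=|\cdot|$ is Lebesgue measure, and $m=n-1$. Then $\Hc$ is comparable to the Hausdorff measure $\Hc^m$. We write $\nu_E$ for the outer normal of a set of finite perimeter, and we use the classical trace theory of~\cite{AFP}. For $0<s<1\le p<\infty$, the space $W^{s,p}(\dOm)$ consists of those $f\in L^p(\dOm)$ for which $|f(x)-f(y)|^p|x-y|^{-m-sp}$ is integrable on $\dOm\times\dOm$.

\begin{defn}
A set $N\subset\dOm$ is \emph{thin} at $z\in\dOm$ if for each $\eps>0$ there are arbitrarily small $r>0$ such that almost all of $N\cap B(z,r)$ is covered by countably many balls of radii $\rho_i\le5r$ with
\[
 \sum_ih_r(\rho_i)\le\eps r^{m+2},\qquad\text{where }\ h_r(\rho)=\rho^m\min\{1,r^2/\rho\}^2 .
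\]
\end{defn}

For example, $N$ is thin at $z$ if $\liminf_{r\to0}r^{-m-2}\Hc^m(N\cap B(z,r))=0$.

\begin{prop}\label{pro:thin}
Suppose that the classical mean curvature of $\dOm$ is positive a.e. Let $f\in L^1(\dOm)$. Suppose that for each $t\in\R$, the set $\{f<t\}$ is thin at a.e.\ point of $\{f>t\}$, and $\{f>t\}$ is thin at a.e.\ point of $\{f<t\}$. Then every generalized solution for $f$ is a solution.
\end{prop}

\begin{proof}
Let $u$ be a generalized solution. Fix $z\in\dOm$ at which the sum $H(z)$ of the principal curvatures is positive. The constants below may depend on $z$. Let $\delta$ be the signed distance to $\dOm$, positive in $\Om$, and set
\[
 a=\min\{1,H(z)/(2n)\},\qquad\psi(x)=\delta(x)+a|x-z|^2,\qquad\xi=\nabla\psi/|\nabla\psi|.
\]
Then $\Div\xi(z)=-H(z)+2am\le-2a$. So near $z$ the field $\xi$ is $C^1$, $\Div\xi\le-a$, and $|\nabla\psi|\ge1/2$. For small $r$, the set
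\begin{equation}\label{eq:Er}
 E_r=\{x\in\Om:\psi(x)<ar^2\}\subset B(z,r)\cap\{0<\delta<r^2\}
\end{equation}
satisfies $|E_r|\ge cr^{m+2}$, and $|E_r\cap2B|\le C\rho^m\min\{\rho,r^2\}$ for every ball $B$ of radius $\rho$.

For $E\subset E_r$ with $P(E)<\infty$, put $\exc(E)=\int_{\Om\cap\partial^*E}(1-\xi\cdot\nu_E)\,d\Hc^m$. If $D\subset E$, $D\Subset\Om$ and $P(E\setminus D)<\infty$, then the Gauss--Green formula for $\chi_D=\chi_E-\chi_{E\setminus D}$ gives
\begin{equation}\label{eq:calib}
 P(E\setminus D)-P(E)\ge-\int_D\Div\xi\,dx-\exc(E)\ge a|D|-\exc(E).
\end{equation}

Suppose that $\{f<t\}$ is thin at $z$, and take $\eps$, $r$ and balls $B_i$ as in the definition. Since $r^2\rho_i^m\le25h_r(\rho_i)$, we have $\eta=\sup_i\eta_{B_i}\in W^{1,1}(\R^n)$ and $\sum_i|E_r\cap2B_i|\le C\eps r^{m+2}$. Let $\phi=\psi+ar^2\eta$ on $\Om$. On $E_r$ we have, for every vector $y$,
\[
 |\nabla\psi+y|-\xi\cdot(\nabla\psi+y)\le2\min\{|y|,|y|^2\}.
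\]
As $|\nabla\eta|\le\sup_i|\nabla\eta_{B_i}|$ a.e., the coarea formula yields
\begin{align*}
 \int_{ar^2/2}^{ar^2}\exc(\{\phi<\ell\})\,d\ell
 &\le\int_{E_r}\bigl(|\nabla\phi|-\xi\cdot\nabla\phi\bigr)\,dx\\
 &\le C\sum_i|E_r\cap2B_i|\min\Bigl\{\frac{r^2}{\rho_i},\frac{r^4}{\rho_i^2}\Bigr\}
 \le Cr^2\sum_ih_r(\rho_i).
\end{align*}
So for some $\ell\in(ar^2/2,ar^2)$, the set $E=\{\phi<\ell\}$ has finite perimeter and $\exc(E)\le C\eps r^{m+2}$. It is compactly contained in $B(z,r)$ and misses $\bigcup_iB_i$, so its trace vanishes a.e.\ on $\{f<t\}$. By~\eqref{eq:calib} and Lemma~\ref{lem:quant}, $|E\cap\{u<t\}|\le C\eps r^{m+2}$. On the other hand, $E\supset E_{r/2}\setminus\bigcup_i2B_i$. Taking $\eps$ small, we see that $G=\{u\ge t\}$ satisfies
\begin{equation}\label{eq:fat}
 \limsup_{r\to0}r^{-m-2}\,|G\cap B(z,r)\cap\{\delta<r^2\}|>0.
\end{equation}

Now let $t$ be such that $P(G)<\infty$. Then $T\chi_G$ exists and equals $0$ or $1$ a.e. Integration along vertical segments in graph coordinates gives, for small $r$,
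\[
 |G\cap B(z,r)\cap\{\delta<r^2\}|\le Cr^2\Bigl(\int_{\dOm\cap B(z,2r)}T\chi_G\,d\Hc^m+P(G,\Om\cap B(z,2r))\Bigr).
\]
At a.e.\ $z$ with $T\chi_G(z)=0$, both terms in the parentheses are $o(r^m)$. For the first this is Lebesgue's theorem, and for the second it is the covering argument in Lemma~\ref{lem:zero}. In view of~\eqref{eq:fat}, $T\chi_G=1$ a.e.\ on $\{f>t\}$. Using a countable dense set of $t$, and arguing symmetrically from above, we get $u\in\Ac(f)$. Lemma~\ref{lem:upgrade}(b) completes the proof.
\end{proof}

Put $\alpha_2=2/3$, and $\alpha_n=1$ for $n\ge3$.

\begin{thm}\label{thm:sobolev}
Let $\Om\subset\R^n$ be a bounded $C^2$ domain whose boundary has positive classical mean curvature a.e., and let $0<s<1\le p<\infty$. Then every $f\in W^{s,p}(\dOm)$ is solvable if and only if $sp\ge\alpha_n$.
\end{thm}

\begin{proof}
Necessity is proved in Proposition~\ref{pro:counter}. Let $sp\ge\alpha:=\alpha_n$ and $f\in W^{s,p}(\dOm)$. By Proposition~\ref{pro:thin} and symmetry, it is enough to show for $t<t'$ that $\{f<t\}$ is thin at a.e.\ point of $\{f\ge t'\}$. Put $w=\min\{1,(t'-f)_+/(t'-t)\}$, $S(x,\rho)=\dOm\cap B(x,\rho)$, and
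\[
 e(S)=\int_S\int_S\frac{|w(x)-w(y)|^p}{|x-y|^{m+\alpha}}\,d\Hc^m(y)\,d\Hc^m(x).
\]
Then $e(\dOm)<\infty$. Let $k_j(x)$ be the inner integral taken over $S(x,1/j)$. These integrable functions decrease to $0$ a.e., and $e(S(z,2r))\le\int_{S(z,2r)}k_j\,d\Hc^m$ when $4r<1/j$. By Lebesgue's theorem,
\begin{equation}\label{eq:small}
 e(S(z,2r))=o(r^m)\quad\text{for a.e.\ }z.
\end{equation}

Fix such a $z$ that is also a Lebesgue point of $w$ with $w(z)=0$. For small $r$, the average $w_{S(x,r)}$ is at most $1/2$ for all $x\in S(z,r)$. Almost every $x\in S(z,r)\cap\{f<t\}$ is a Lebesgue point with $w(x)=1$. With $r_k=2^{-k}r$, telescoping gives
\[
 \frac12\le\sum_{k\ge0}|w_{S(x,r_{k+1})}-w_{S(x,r_k)}|\le C\sum_{k\ge0}\bigl(r_k^{\alpha-m}e(S(x,r_k))\bigr)^{1/p}.
\]
Let $\ell=r^{2/\alpha}$. The sum $\sum_k\min\{r_k/\ell,\ell/r_k\}^{1/(3p)}$ is bounded independently of $r$. So some radius $\rho=\rho_x\in\{r_k\}$ satisfies
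\begin{equation}\label{eq:stop}
 r^2e(S(x,\rho))\ge c\rho^m(\ell/\rho)^\alpha\min\{\rho/\ell,\ell/\rho\}^{1/3}.
\end{equation}

If $\rho\le\ell$, the right side is at least $c\rho^m$. If $\rho>\ell$ and $n\ge3$, then $\ell=r^2$ and the right side is $c\rho^m(r^2/\rho)^{4/3}\ge ch_r(\rho)$. If $\rho>\ell$ and $n=2$, then $\ell=r^3$ and~\eqref{eq:stop} reads $e(S(x,\rho))\ge cr$, which~\eqref{eq:small} excludes for small $r$. Thus $h_r(5\rho_x)\le Cr^2e(S(x,\rho_x))$ in every case.

By the $5r$-covering lemma there are disjoint balls $B(x_i,\rho_{x_i})$ whose fivefold dilates cover almost all of $S(z,r)\cap\{f<t\}$. Then
\[
 \sum_ih_r(5\rho_{x_i})\le Cr^2e(S(z,2r))=o(r^{m+2}),
\]
so $\{f<t\}$ is thin at $z$.
\end{proof}

\section{Counterexamples}

\subsection{Data below the critical exponent}

\begin{prop}\label{pro:counter}
Let $\Om\subset\R^n$ be any bounded $C^2$ domain, and let $0<s<1\le p<\infty$ with $sp<\alpha_n$. Then there is a compact set $K\subset\dOm$ such that $\chi_K\in W^{s,p}(\dOm)$ and $\chi_K$ is not solvable.
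\end{prop}

We remove small holes at all scales from a piece of $\dOm$. A flow spreading out from the holes then shows that a set with trace $\chi_K$ has too much perimeter to be a cap.

\begin{proof}
Let $m=n-1$. Choose coordinates $x=(y,x_n)$, a ball $A\subset\R^m$, a function $g\in C^2(\overline A)$ with $|\nabla g|\le1$, and $t_0>0$ with the following property. Writing $t=x_n-g(y)$ and $U=\{y\in A,\ |t|<t_0\}$, we have $\Om\cap U=U\cap\{t>0\}$. Let $J=(1+|\nabla g|^2)^{1/2}$ and $\nu=(-\nabla g,1)/J$. This $C^1$ field on $U$ extends the inner normal. Put $\Lambda=1+\sup|\Div\nu|$.

\emph{Step 1: the holes.} Since $sp<\alpha_n$, we can choose $\beta>m/(m-sp)$ with $\beta<3$ if $m=1$, and $\beta<m/(m-1)$ if $m\ge2$. Put $\theta=(1+\beta)/2$ if $m=1$, and $\theta=\beta$ if $m\ge2$. In both cases
\begin{equation}\label{eq:exponent}
 0<m(\beta-1)<\theta.
\end{equation}
Let $r_j=2^{-j}$, $\rho_j=r_j^\beta$ and $\tau_j=3jr_j^\theta$. Let $Y_j$ be a maximal $r_j/2$-separated subset of $A$. Then $\#Y_j\le Cr_j^{-m}$, and the balls $B(c,r_j)$, $c\in Y_j$, have overlap at most $M=M(m)$. Set
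\[
 W=\bigcup_{j\ge j_0}\bigcup_{c\in Y_j}B(c,\rho_j)\subset\R^m,
\]
where $j_0$ is so large that $|W|<|A|$ and $M\sum_{j\ge j_0}j^{-2}\le1/10$. As $sp<1$, the $p$th power of the $W^{s,p}$ seminorm of $\chi_{B(c,\rho)}$ is $C\rho^{m-sp}$. This quantity is subadditive under unions, and $\sum_jr_j^{-m}\rho_j^{m-sp}<\infty$. Hence $\chi_W\in W^{s,p}(\R^m)$.

\emph{Step 2: the flow.} We have $\int_{\rho_j}^{r_j}(\rho_j/R)^{m/2}\,dR<\tau_j$. So there are smooth functions $R_j:[0,\infty)\to[\rho_j,r_j]$ with
\[
 R_j(0)=\rho_j,\qquad0\le R_j'\le(R_j/\rho_j)^{m/2},\qquad R_j(t)=r_j\ \text{ for }t\ge\tau_j.
\]
Take $\zeta\in C_c^\infty(B(0,1))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1/2)$. Define
\[
 q_{j,c}(y,t)=\Bigl(\frac{\rho_j}{R_j(t)}\Bigr)^m\zeta\Bigl(\frac{y-c}{R_j(t)}\Bigr),\qquad
 q_j=\sum_{c\in Y_j}q_{j,c},\qquad b_j=\sum_{c\in Y_j}q_{j,c}\,R_j'\,\frac{y-c}{R_j}.
\]
Differentiation gives $\partial_tq_j+\Div_yb_j=0$. Also $0\le q_j\le M(\rho_j/R_j)^m\le M$ and $|b_j|\le R_j'q_j$, so $|b_j|^2\le Mq_j$. The series
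\[
 q=\sum_{j\ge j_0}j^{-2}q_j,\qquad b=\sum_{j\ge j_0}j^{-2}b_j
\]
converge uniformly. We have $q\le1/10$, and $|b|^2\le q/10$ by the Cauchy--Schwarz inequality.

For small $t>0$, choose $j>j_0$ with $\tau_j\le t<\tau_{j-1}$. Then for $y\in A$,
\[
 q(y,t)/t\ge j^{-2}r_j^{m(\beta-1)}/\tau_{j-1}.
\]
By~\eqref{eq:exponent} the right side tends to $\infty$ as $t\to0$. After decreasing $t_0$, we thus have $q\ge2\Lambda t$ on $\Om\cap U$.

On $\overline\Om\cap U$ define
\[
 V=(b,\ q-\Lambda t+b\cdot\nabla g),\qquad\xi=\nu-V.
\]
Then $2V\cdot\nu=2(q-\Lambda t)/J\ge q/\sqrt2$ and $|V|^2\le3|b|^2+2q^2\le q/2$. Hence $|\xi|\le1$. Let $\xi_k$ be defined in the same way from the partial sums over $j_0\le j\le k$. These fields are $C^1$ and converge uniformly to $\xi$. They equal $\nu$ at boundary points with $y\notin W$. By the chain rule,
\[
 \Div\xi_k=\Div\nu+\Lambda-\sum_{j=j_0}^kj^{-2}(\partial_tq_j+\Div_yb_j)\ge1.
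\]

\emph{Step 3: nonexistence.} Let $y_0\in A$ be a density point of $A\setminus W$, let $z=(y_0,g(y_0))$, and fix $R$ with $B(z,R)\Subset U$. Take $r<R$ from Lemma~\ref{lem:local}. Let $K$ be the graph of $g$ over $\overline{B(y_0,r')}\setminus W$, with $r'$ so small that $K\subset B(z,r)$. Then $\Hc^m(K)>0$ and $\chi_K\in W^{s,p}(\dOm)$.

Suppose that $u$ is a solution for $\chi_K$. By Lemma~\ref{lem:level}, for a suitable $\ell\in(0,1)$ the set $E=\{u>\ell\}$ is a cap with $T\chi_E=\chi_K$ a.e. In particular $|E|>0$. By Lemma~\ref{lem:local} we may assume that $E\subset B(z,R)$. The Gauss--Green formula gives
\[
 |E|\le\int_E\Div\xi_k\,dx=\int_{\Om\cap\partial^*E}\xi_k\cdot\nu_E\,d\Hc^m-\Hc^m(K).
\]
Letting $k\to\infty$, we get $P(E)\ge\Hc^m(K)+|E|$. On the other hand, $E\cap\{t>h\}\Subset\Om$ for $h>0$. Since $E$ is a cap, for a.e.\ small $h$ we have
\[
 P(E)\le P(E\cap\{t\le h\})=P(E,U\cap\{0<t<h\})+\Hc^m(E\cap\{t=h\}).
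\]
As $h\to0$ outside a null set, the slices of $\chi_E$ converge in $L^1$ to its trace, so the right side tends to $\Hc^m(K)$. This contradicts $|E|>0$.
\end{proof}

\subsection{Two weighted disks}

In both examples $\Om$ is the unit disk in the Euclidean plane and $d\mu=w\,dx$ for an $A_1$ weight $w$, so the standing assumptions hold. For $z\in\dOm$ we use the sets $E_r$ from~\eqref{eq:Er} and the field $\xi$ defined there. As $\exc(E_r)=0$, \eqref{eq:calib} shows that these sets are caps when $w=1$ in $\Om$.

The first example shows that the condition of Theorem~\ref{thm:main} is strictly weaker than positive mean curvature.

\begin{exa}\label{exa:weight}
Let $w=1$ in $\Om$ and $w=1/10$ elsewhere. Every boundary point is a cap point, so all continuous data are solvable by Proposition~\ref{pro:ext}. However, Definition~\ref{def:pmc} fails at every point.

Otherwise it would hold uniformly on $\dOm$ by rotational symmetry. Let $B$ be a small ball centered on $\dOm$. By~\cite[Section 4]{LMSS}, the set $F_B\cap\Om$ would have trace $\chi_B$, so $P(F_B,\Om)$ would be at least the length of the chord of the arc $B\cap\dOm$. But approximation of $B\setminus\Om$ by the sets $B\cap\{|x|>1+\eps\}$ shows that $P(B\setminus\Om,\overline\Om)$ is at most one tenth of the length of this arc. This contradicts the minimality of $F_B$.
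\end{exa}

The second example shows that Theorem~\ref{thm:main} does apply to boundaries of infinite measure, and that admissibility cannot be omitted from (c), even for continuous data.

\begin{exa}
Let $w(x)=\bigl|1-|x|\bigr|^{-1/2}$. Small balls $B$ of radius $r$ that meet $\dOm$ have $\mu(B)/r\ge cr^{1/2}$, so $\Hc(\dOm)=\infty$. The sets $E_r$ have finite weighted perimeter in $\Om$, because the curve $\{\psi=ar^2\}$ meets the circle transversally. In $\Om$ near $z$ we have $\nabla w\cdot\xi<0$, and hence $\Div(w\xi)\le0$. The proof of~\eqref{eq:calib}, with $w\xi$ in place of $\xi$, shows that $E_r$ is a cap for small $r$. Thus every boundary point is a cap point, and every Lipschitz datum has a solution with the correct limit at every boundary point.

If $v\in\BV(\Om)$ has trace $f$, then its unweighted variation in $\{1-h<|x|<1\}$ is at most $h^{1/2}\|Dv\|(\Om)$. Comparing $f$ with $v$ on a suitable circle in this annulus gives
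\[
 \int_0^{2\pi}|f(e^{i(\vartheta+h)})-f(e^{i\vartheta})|\,d\vartheta\le Ch^{1/2}\|Dv\|(\Om)
\]
for small $h$. So the Fourier coefficients of $f$ satisfy $\hat f(N)=O(|N|^{-1/2})$. The continuous function $\sum_{k\ge1}2^{-k/4}\cos(2^k\vartheta)$ violates this bound and is therefore not admissible.
\end{exa}

\end{document}
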